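\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\rm R}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Ru}{{\mathcal R}_{u,k}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\PGSp}{{\rm PGSp}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ind}{ind}
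\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Special groups over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify all special algebraic groups over any field $k$. In particular, the $k$-unipotent radical of every special group is $k$-split.
\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be a field of characteristic $p\geq 0$. By an {\it algebraic group} we mean a group scheme of finite type, not necessarily smooth or affine. Torsors and cohomology refer to the fppf topology. An algebraic $k$-group $G$ is {\it special} if it has no nontrivial torsor over any field containing $k$. This notion is due to Serre \cite{Se}; see \cite[Theorem 1.1]{RT} for the equivalence with his original definition. Every special group is smooth, connected and affine \cite[Proposition 2.3]{RT}.

A unipotent $k$-group is {\it split} if it is an iterated extension of copies of $\G_a$. A smooth connected unipotent $k$-group is {\it wound} if it receives no nonconstant morphism from $\A^1_k$. For a smooth connected affine $k$-group $G$, we write $\D(G)$ for the derived group and $\Ru(G)$ for the $k$-{\it unipotent radical}, that is, the largest smooth connected unipotent normal $k$-subgroup. One calls $G$ {\it pseudo-reductive} if $\Ru(G)=1$.

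We extend two terms from the theory of tori. A $k$-group is {\it quasi-trivial} if it is a Weil restriction $\R_{E/k}\G_m$, where $E$ is a finite product of finite field extensions of $k$, {\it separable or not}. A direct factor of a quasi-trivial group is called {\it invertible}.

Let $K_1,\dots,K_r$ ($r\geq 0$) be finite field extensions of $k$, again separable or not, and put $K=\prod K_i$. For each $i$, let the $K_i$-group $H_i$ and the character $\nu_i\colon H_i\to\G_m$ be one of the following:
\begin{itemize}
\item $H_i=\GL_1(A_i)$ for a central simple $K_i$-algebra $A_i$ of degree at least $2$, and $\nu_i$ is the reduced norm;
\item $H_i=\GSp_{2n_i}$ with $n_i\geq 2$, and $\nu_i$ is the multiplier. In this case we put $A_i=K_i$.
\end{itemize}
Set $H=\prod\R_{K_i/k}H_i$, and let $\nu\colon H\to \R_{K/k}\G_m$ be induced by the $\nu_i$. Given an invertible group $C$ and a homomorphism $h\colon C\to\R_{K/k}\G_m$, we form the pseudo-reductive group
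\[
H\times_hC=\{(x,c)\in H\times C\mid \nu(x)=h(c)\}.
\]
We prove the following classification.

\begin{thm}\label{thm:main}
An algebraic group $G$ over a field $k$ is special if and only if there is an exact sequence
\[
1\to U\to G\to H\times_hC\to 1,
\]
where $U$ is split unipotent, and $H$, $C$, $h$ are as above and satisfy the following condition.
\begin{itemize}
\item[$(*)$] For some finite \'etale $K$-algebra $K'$ which splits $\prod A_i$, the homomorphism
\[
\R_{K'/k}\G_m\times C\to \R_{K/k}\G_m,\qquad (y,c)\mapsto N_{K'/K}(y)\,h(c),
\]
has a homomorphic section.
\end{itemize}
\end{thm}

It is enough to test $(*)$ on one explicit algebra $K'$, which depends only on $H$ (see \S\ref{sec:norm}). The condition is vacuous when all $A_i$ are split.

\begin{cor}\label{cor:main}
Let $G$ be an algebraic group over a field $k$.
\begin{enumerate}
\item If $G$ is special, then $\Ru(G)$ is split.
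\item If $G$ is solvable, then it is special if and only if it is an extension of an invertible group by a split unipotent group.
\item If $k$ is separably closed, then $G$ is special if and only if it is an extension of a group
\[
\Bigl(\prod_i\R_{K_i/k}G_i\Bigr)\rtimes C
\]
by a split unipotent group, where $C$ is quasi-trivial, each $K_i/k$ is a finite field extension, and each $G_i$ is $\SL_{n_i}$ or $\Sp_{2n_i}$.
\end{enumerate}
\end{cor}

For unipotent $G$, Theorem~\ref{thm:main} is the theorem of N.~D.~T\^an \cite{T} that special unipotent groups are split. Z.~Rosengarten \cite[Theorem 1.6]{Ro} has since shown that a non-split smooth unipotent group over an infinite finitely generated field has infinite $H^1$, and M.~Brion and E.~Peyre \cite{BP} have described the groups all of whose quotients are special. The case of an algebraically closed field is due to Grothendieck \cite{Gro}, and that of tori to J.-L.~Colliot-Th\'el\`ene (see \cite{Hu}). Special reductive groups were classified by M.~Huruguen \cite{Hu}, whose result was improved by A.~Merkurjev \cite{Me}. The shape of our statement is modelled on their work, and we claim nothing new for reductive groups.

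These results settle the problem when $k$ is perfect. Over an imperfect field there remain the groups with a non-split radical, the commutative pseudo-reductive groups (for which no general classification is known), and the non-commutative pseudo-reductive groups, including the non-standard ones in characteristic $2$. Theorem~\ref{thm:main} covers all of them. The proof uses the basic structure theory in \cite{CGP}, but not the classification of pseudo-reductive groups.

\section{Proof of the main result}
\subsection{Some results on algebraic groups and their torsors}\label{sec:prelim}
We write $k_s$ for a separable closure of $k$. The $k_s$-points of a smooth $k$-scheme are dense, and we use this freely. We also use Rosenlicht's lemma: an invertible function on a smooth connected group is a character if it takes the value $1$ at the identity.

The following facts are taken from Tits's theory \cite[Appendix B]{CGP}. Quotients and extensions of split unipotent groups are split. Let $U$ be smooth, connected and unipotent. It has a largest split subgroup, which is normal with wound quotient, and whose formation commutes with separable field extensions. If $U$ is not wound, then it contains a central copy of $\G_a$. If $U$ is wound, then every action of a torus on $U$ is trivial.

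We need the following facts about a smooth connected affine $k$-group $G$.
\begin{itemize}
\item[(P1)] The formation of $\Ru(G)$ commutes with separable field extensions. Weil restrictions of connected reductive groups along finite field extensions are pseudo-reductive. In a pseudo-reductive group, the centralizer of a torus is pseudo-reductive, and that of a maximal torus is commutative \cite[1.1.9, 1.1.10, 1.2.4]{CGP}.
\item[(P2)] For a cocharacter $\lambda$ of $G$, let $U_G(\lambda)$ be the subgroup of points $g$ such that $\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}=1$. It is smooth, connected and unipotent, and its Lie algebra is the positive weight part of $\Lie G$. If $P_G(\lambda)=Z_G(\lambda)\ltimes U_G(\lambda)$, then multiplication $U_G(-\lambda)\times P_G(\lambda)\to G$ is an open immersion \cite[2.1.8]{CGP}.
\item[(P3)] Let $k=k_s$ and let $G$ be pseudo-reductive with maximal torus $T$. Every nonzero weight of $T$ on $\Lie G$ is a positive multiple of a root of the maximal reductive quotient of $G_{\bar k}$ \cite[2.3.10]{CGP}. If $\lambda$ is a cocharacter of $T$ with $Z_G(\lambda)=Z_G(T)$ and $U=U_G(\lambda)$, then $G(k)=U(k)\,N_G(T)(k)\,U(k)$ \cite[C.2.8]{CGP}.
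\item[(P4)] Let $K$, $\tilde K$ be finite reduced $k$-algebras, and let $G'$, $\tilde G'$ be semisimple groups over them with absolutely simple and simply connected fibres. Every isomorphism $\R_{K/k}G'\simeq\R_{\tilde K/k}\tilde G'$ comes from a unique isomorphism of pairs $(K,G')\simeq(\tilde K,\tilde G')$ \cite[A.5.14]{CGP}.
\end{itemize}
From the reductive case we take two results.
\begin{itemize}
\item[(R1)] Over an algebraically closed field, the derived group of a special reductive group is a product of groups $\SL_n$ and $\Sp_{2n}$ (\cite{Gro}; see \cite[Theorem 1.1]{Hu}).
\item[(R2)] Let $G$ be absolutely simple and simply connected of type A or C. Suppose that $H^1(L,G)\to H^1(L,G^{\rm ad})$ has trivial image for every field extension $L/k$. Then $G$ is $\SL_1(A)$ for a central simple algebra $A$, or the split group $\Sp_{2n}$ \cite[Lemma 3.3]{Hu}.
\end{itemize}

\begin{lem}\label{lem:surj}
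Let $N$ be a normal unipotent subgroup of an affine algebraic $k$-group $G$. If $G$ is smooth or unipotent, then $H^1(k,G)\to H^1(k,G/N)$ is surjective.
\end{lem}
\begin{proof}
The smooth case is \cite[Chapter IV, 2.2, Remark 3]{Oe}. If $G$ is unipotent, a central series reduces us to the case where $N$ is central and embeds in $\G_a$. Then $\G_a/N$ is trivial or isomorphic to $\G_a$, so the obstruction group $H^2(k,N)$ vanishes.
\end{proof}

Thus the quotient of a special group by a normal unipotent subgroup is special. Extensions and retracts of special groups are special. So are their Weil restrictions, since a torsor under a smooth group over an Artinian ring is trivial if it is trivial over the residue fields. In particular, split unipotent groups, invertible groups and the groups $H$ of the introduction are special.

Let $G'$ be a closed subgroup of an affine algebraic group $G$. If $G'$ is special, then $G(L)\to(G/G')(L)$ is onto for all fields $L\supseteq k$. If $G$ is special, then every $G'$-torsor over $L$ is a fibre of $G\to G/G'$, so the converse holds as well.

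\begin{lem}\label{lem:centralizer}
If $k=k_s$ and $G$ is special, then $Z_G(S)$ is special for every torus $S\subseteq G$.
\end{lem}
\begin{proof}
Choose a cocharacter $\lambda$ of $S$ with $Z_G(\lambda)=Z_G(S)$. By (P2), the map $G\to G/P_G(\lambda)$ has a section over a dense open set. The $G(k)$-translates of this set cover $G/P_G(\lambda)$, so the map is onto on points over every field. Hence $P_G(\lambda)$ is special, and so is its retract $Z_G(S)$.
\end{proof}

\begin{lem}\label{lem:ext}
Let $G$ be a special group over an infinite field, or the base change of an invertible group to a field extension. Then every central extension of $G$ by $\G_m$ splits.
\end{lem}
\begin{proof}
In the first case, embed $G$ in $\GL_n$. The torsor $\GL_n\to\GL_n/G$ is trivial over a dense open set, and this set has a rational point. So in both cases the variety $G$ is a retract of an open subset of an affine space, and $\Pic G=0$. A central extension is therefore trivial as a $\G_m$-torsor, and admits a $\G_m$-equivariant morphism to $\G_m$ sending $1$ to $1$. By Rosenlicht's lemma this morphism is a character.
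\end{proof}

\subsection{Unipotent groups}
We need a form of T\^an's theorem which allows non-smooth groups and detects ramification. As in \cite{T}, the test is the element $t^{-1}$ of $k((t))$.

\begin{prop}\label{prop:unip}
Let $N$ be a unipotent algebraic $k$-group. If every $N$-torsor over $k((t))$ extends to $k[[t]]$, then $N$ is split.
\end{prop}
\begin{proof}
We may assume $p>0$. By Lemma~\ref{lem:surj}, the hypothesis passes to quotients of $N$.

Suppose first that $N$ is commutative with zero Verschiebung. By \cite[IV, \S3, 6.6 and 6.8]{DG}, there is an exact sequence
\[
0\to N\to\G_a^n\stackrel{f}{\to}\G_a^m\to0,
\]
where $f$ is given by additive polynomials. The hypothesis says that $k((t))^m=f(k((t))^n)+k[[t]]^m$. Write $k((t))=k[[t]]\oplus L_1\oplus L_2$, where $L_1$ is spanned by the $t^{-p^i}$ ($i\geq0$) and $L_2$ by the other negative powers of $t$. Additive polynomials over $k$ preserve the three summands. So for each standard basis vector $e_j$ there is an $n$-tuple $s_j$ of additive polynomials with $f(s_j(t^{-1}))=t^{-1}e_j$. Then $(y_j)\mapsto\sum s_j(y_j)$ is a homomorphic section of $f$. Hence $N$ is a quotient of $\G_a^n$, and it is split.

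Next let $N$ be commutative, and let $N_i$ be the image of the iterated Verschiebung $N^{(p^i)}\to N$. We have $N_i=0$ for large $i$, and $N_i/N_{i+1}$ is a quotient of $(N/N_1)^{(p^i)}$. Since $N/N_1$ is split by the first case, $N$ is split.

In general, by induction on the length of a central series, we may assume that $N/B$ is split for some central subgroup $B$. We now use induction on $\dim N/B$, the case $N=B$ having been treated. After dividing by a split subgroup of $B$ of largest dimension, we may assume that $B$ contains no $\G_a$. A morphism from an affine space to $B$ which sends the origin to $1$ is then trivial, because its image generates a smooth connected subgroup, which is wound. Choose $B'\supset B$ such that $B'/B\simeq\G_a$ is central in $N/B$. The commutator map $N/B\times B'/B\to B$ is defined on an affine space, so it is trivial. Thus $B'$ is central, and the induction hypothesis applies to it.
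\end{proof}

The next lemma is the source of the fields in Theorem~\ref{thm:main}. Its proof uses the logarithmic derivative, as in the description of $\R_{l/k}\G_m/\G_m$ in \cite[Chapter VI]{Oe}.

\begin{lem}\label{lem:field}
Let $k=k_s$, let $l/k$ be a finite field extension, and let $\psi\colon\R_{l/k}\G_m\to Q$ be a homomorphism to a wound unipotent group. Then
\[
E=\{0\}\cup\{c\in l^\times\mid\psi(c)=1\}
\]
is a field containing $k$, and $\psi$ is trivial on $\R_{E/k}\G_m$.
\end{lem}
\begin{proof}
We show by induction on $[k(c):k]$ that $\psi(c)=1$ implies $k(c)\subseteq E$. For $c\in k$ this holds because $\psi$ kills $\G_m$. Let $c\notin k$ and $k'=k(c^p)$. Since $l/k$ is purely inseparable, $[k(c):k']=p$, and $k'\subseteq E$ by induction. Let $\partial$ be the $k'$-derivation of $k(c)$ with $\partial c=c$. The formula $x\mapsto x^{-1}\partial x$ defines a homomorphism $\delta$ from $\R_{k(c)/k}\G_m$ to the vector group attached to the $k$-vector space $k(c)/k'$. Its differential sends $c^i$ to $ic^i$ and is $k'$-linear, so it is onto. Hence $\delta$ is surjective with smooth kernel.

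The $k$-points of $\ker\delta$ are the eigenvectors of the $k'$-linear map $\partial$, that is, the elements of the sets $c^ik'^\times$. They are killed by $\psi$. So the restriction of $\psi$ to $\R_{k(c)/k}\G_m$ factors through a vector group. As $Q$ is wound, this restriction is trivial.

Now if $x,y\in E$ are nonzero, then $x+y\in x\,k(y/x)\subseteq E$. So $E$ is a field, and the last assertion follows by density.
\end{proof}

\subsection{The unipotent radical and commutative quotients}
Let $Z$ be a smooth connected affine $k$-group with a central maximal torus $T$. Over the perfect closure of $k$, the torus $T$ is a direct factor of $Z$. So for a large finite purely inseparable extension $l/k$ there is a homomorphic retraction $Z_l\to T_l$. It corresponds to a homomorphism
\[
j\colon Z\to P=\R_{l/k}(T_l)
\]
which extends the natural inclusion of $T$. Both $\ker j$ and $P/j(Z)$ are unipotent, since $Z/T$ and $P/T$ are.

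\begin{lem}\label{lem:cartan}
If $k=k_s$ and $Z$ is special, then $\ker j$ is split and $Q=P/j(Z)$ is wound. In particular, $j$ is a closed immersion if $Z$ is also pseudo-reductive.
\end{lem}
\begin{proof}
Put $L=k((t))$, $O=k[[t]]$ and $Z'=j(Z)$. Since $T$ is split and $l((t))^\times=t^\Z\, l[[t]]^\times$, we have $P(L)=T(L)P(O)$. As $Z'$ is closed in $P$ and contains $T$, also $Z'(L)=T(L)Z'(O)$.

Every torsor under $\ker j$ over $L$ is the fibre of $Z\to Z'$ at a point of $Z'(L)$. After translation by $T(L)$ this point lies in $Z'(O)$, so the torsor extends to $O$. By Proposition~\ref{prop:unip}, $\ker j$ is split.

The group $Z'$ is special by Lemma~\ref{lem:surj}. So $P(L)\to Q(L)$ is onto, and hence $Q(L)=Q(O)$. Therefore $Q$ contains no $\G_a$.
\end{proof}

\begin{prop}\label{prop:radical}
If $G$ is special, then $\Ru(G)$ is split.
\end{prop}
\begin{proof}
We may assume $k=k_s$. The largest split subgroup of $U=\Ru(G)$ is normalized by $G(k)$, so it is normal in $G$. Dividing by it, we may assume that $U$ is wound. Let $T$ be a maximal torus of $G$. It acts trivially on $U$, so $U$ lies in $Z=Z_G(T)$. By Lemmas~\ref{lem:centralizer} and~\ref{lem:cartan}, the kernel $N$ of $j\colon Z\to P$ is split.

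A commutative pseudo-reductive group has no nontrivial smooth connected unipotent subgroup. Applied to $P$, this gives $U\subseteq N$. Applied to the centralizer of the image of $T$ in $G/U$, it gives $N\subseteq U$. So $U=N$ is split.
\end{proof}

The proof of the next result adapts the divisor argument which is used for tori (compare \cite{CTS}). Lemma~\ref{lem:field} is what makes it work in the inseparable setting.

\begin{prop}\label{prop:invertible}
Let $G$ be a special $k$-group and $C=G/\D(G)$. If $C_{k_s}$ is special and pseudo-reductive, then $C$ is invertible.
\end{prop}
\begin{proof}
Let $T$ be the maximal torus of $C$. By Lemma~\ref{lem:cartan} applied over $k_s$, we may view $C$ as a subgroup of $P=\R_{l/k}(T_l)$ with wound quotient $\pi\colon P\to Q$. Let $\rho\colon G\to C$ be the projection. Embed $G$ in $\GL_n$, and let $W$ be the affine space of $n\times n$ matrices. The generic fibre of $\GL_n\to G\backslash\GL_n$ is a trivial torsor, so there is a $G$-equivariant rational map $W\dashrightarrow G$. Composing it with $\rho$, we get an element $u$ of $C(k(W))\subseteq T(l(W))$ such that
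\begin{equation}\label{eq:equiv}
u(gx)=\rho(g)u(x).
\end{equation}

Put $l_s=l\otimes_kk_s$. The torus $T_{l_s}$ is split, so $u$ has an order $\lambda_\delta\in\Hom(\G_m,T_{l_s})$ along each prime divisor $\delta$ of $W_{l_s}$. Let $\Delta$ be the finite set of $\delta$ with $\lambda_\delta\ne0$, and let $f_\delta\in l_s[W]$ be an irreducible equation of $\delta$. Then
\begin{equation}\label{eq:factor}
u=u_0\prod_{\delta\in\Delta}\lambda_\delta(f_\delta),\qquad u_0\in T(l_s).
\end{equation}
By \eqref{eq:equiv}, $G(k_s)$ permutes $\Delta$. Since $G$ is smooth and connected, it stabilizes each $\delta$. So $f_\delta(gx)=\chi_\delta(g)f_\delta(x)$ for a character $\chi_\delta$ of $G_{l_s}$, which factors through $C_{l_s}$. We view $\chi_\delta$ and $\lambda_\delta$ as $k_s$-homomorphisms
\[
C_{k_s}\stackrel{\chi_\delta}{\longrightarrow}\R_{l_s/k_s}\G_m\stackrel{\lambda_\delta}{\longrightarrow}P_{k_s}.
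\]
Equations \eqref{eq:equiv} and \eqref{eq:factor} give
\begin{equation}\label{eq:id}
c=\prod_{\delta\in\Delta}\lambda_\delta(\chi_\delta(c))\qquad(c\in C_{k_s}).
\end{equation}

{\bf Claim}: $\pi\circ\lambda_\delta\circ\chi_\delta$ is trivial for each $\delta\in\Delta$.

{\it Proof of Claim}: The map $W_{l_s}\to W_{k_s}$ is a homeomorphism, so the elements of $\Delta$ define distinct prime divisors of $W_{k_s}$. The rational map $u_\delta=\pi\circ\lambda_\delta\circ f_\delta$ from $W_{k_s}$ to $Q_{k_s}$ is regular outside $\delta$. Since $\pi\circ u=1$, the product of all the $u_\delta$ is constant. Hence $u_\delta$ is also regular at the generic point of $\delta$. As $Q$ is affine and $W$ is normal, $u_\delta$ is regular everywhere. As $Q_{k_s}$ is wound, $u_\delta$ is constant. The claim follows from $u_\delta(gx)=\pi\lambda_\delta\chi_\delta(g)\,u_\delta(x)$.

Let $E_\delta\subseteq l_s$ be the field which Lemma~\ref{lem:field} attaches to $\pi\circ\lambda_\delta$. Then $\lambda_\delta$ maps $\R_{E_\delta/k_s}\G_m$ into $C_{k_s}$. By the claim, $\chi_\delta$ maps $C_{k_s}$ into $\R_{E_\delta/k_s}\G_m$. So \eqref{eq:id} is a factorization of the identity as
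\[
C_{k_s}\to\prod_{\delta\in\Delta}\R_{E_\delta/k_s}\G_m\to C_{k_s}.
\]
Since $u$ is defined over $k$, each $\sigma\in\Gal(k_s/k)=\Gal(l_s/l)$ permutes $\Delta$ and carries $(\lambda_\delta,\chi_\delta,E_\delta)$ to $(\lambda_{\sigma\delta},\chi_{\sigma\delta},E_{\sigma\delta})$. Hence $\prod E_\delta$ descends to a finite reduced $k$-algebra $E$, and both maps descend to $k$. Thus $C$ is a direct factor of $\R_{E/k}\G_m$.
\end{proof}

\subsection{Pseudo-reductive groups over a separably closed field}
Throughout this subsection $k=k_s$, and $G$ is a special pseudo-reductive $k$-group with a maximal torus $T$. We put $Z=Z_G(T)$.

Choose a finite extension $l/k$ over which the unipotent radical of $G_{\bar k}$ is defined. Let $\bar G$ be the corresponding split reductive quotient of $G_l$, and regard $T_l$ as a maximal torus of $\bar G$. Following \cite{CGP,CP}, we study $G$ through the induced map
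\[
\iota\colon G\to\R_{l/k}\bar G,
\]
whose kernel is unipotent. By (P1) and Lemmas~\ref{lem:centralizer} and~\ref{lem:cartan}, $\iota$ embeds $Z$ in $\R_{l/k}(T_l)$ with wound quotient. The Zariski closure of $(\ker\iota)(k)$ is smooth, unipotent and normal in $G$. So it is finite \'etale, hence central, hence contained in $Z$, and hence trivial. We may therefore regard $G(k)$ as a subgroup of $\bar G(l)$.

By a root we mean a root of $(\bar G,T_l)$. For a root $a$, let $M_a$ be the centralizer in $G$ of the largest subtorus of $\ker a$, and put $U_a=U_{M_a}(a^\vee)$. This group is nontrivial, and $\iota$ maps it into the Weil restriction of the $a$-root group of $\bar G$. By (P2) and (P3),
\begin{equation}\label{eq:lie}
\Lie G=\Lie Z\oplus\bigoplus_a\Lie U_a.
\end{equation}
So multiplication $Z\times\prod U_a\to G$ is \'etale at the identity. Its image on $k$-points contains all $k$-points of a dense open set. Hence $Z(k)$ and the $U_a(k)$ generate $G(k)$.

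Choose a nontrivial element of $U_a(k)$ for each simple root $a$. These elements form a pinning of $\bar G$. By (R1), the pinning identifies $\D(\bar G)$ with a product of groups $\SL_n$ and $\Sp_{2n}$. Let $x_a\colon\G_a\to\bar G$ be the usual parametrizations of the root groups, so that $x_a(1)\in U_a(k)$ for simple $a$. We define
\[
V_a=\{v\in l\mid x_a(v)\in U_a(k)\},\qquad K_a=\{0\}\cup\{v\in l^\times\mid a^\vee(v)\in Z(k)\}.
\]
The set $V_a$ is an additive group, stable under multiplication by $a(Z(k))$. By Lemma~\ref{lem:field}, $K_a$ is a field containing $k$, and $a^\vee(\R_{K_a/k}\G_m)\subseteq Z$.

\begin{lem}\label{lem:roots}
Let $a$ be a root.
\begin{enumerate}
\item If $0\ne v\in V_a$, then $w_a(v)=x_{-a}(-v^{-1})x_a(v)x_{-a}(-v^{-1})$ lies in $N_G(T)(k)$.
\item The sets $V_a$ and $K_a$ depend only on the Weyl orbit of $a$. We have $1\in V_a\subseteq K_a$, and $v^2V_a\subseteq V_a$ for all $v\in K_a$.
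\item If $a$ is short and $b$ is long in a component of type ${\rm C}_n$, $n\geq 2$, then $K_b\subseteq K_a$, and $v^2V_b\subseteq V_b$ for all $v\in K_a$.
\item If $u\in U_a(k((t)))$ and $\iota(u)=x_a(v)$ with $0\neq v\in l((t))$, then the leading coefficient of $v$ lies in $V_a$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By (P3) for $M_a$, there are $v',v''\in V_{-a}$ such that $x_{-a}(v')x_a(v)x_{-a}(v'')$ normalizes $T$. In $\SL_2$ this product has diagonal entries $1+vv''$ and $1+vv'$, and upper right entry $v\neq0$. It must be antidiagonal, so $v'=v''=-v^{-1}$.

(2) The elements $w_a(1)$, for $a$ simple, lie in $G(k)$. They represent generators of the Weyl group and permute the maps $x_b$ up to sign. This gives the first assertion and $1\in V_a$. If $0\neq v\in V_a$, then $a^\vee(v)=w_a(v)w_a(1)^{-1}$ lies in $N_G(T)(k)$ and acts trivially on $T$, so $v\in K_a$. Finally, $a(a^\vee(v))=v^2$.

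(3) In the usual notation we may take $a=e_1+e_2$ and $b=2e_1$. Then $a^\vee=(2e_1)^\vee+(2e_2)^\vee$ and $b(a^\vee(v))=v^2$.

(4) The action of $\G_m$ through $a^\vee$ contracts $U_a$ to $1$. So $k[U_a]$ has homogeneous generators $f_j$ of positive weights $d_j$, whose only common zero is $1$. Let $m=\min_j\ord_t(f_j(u))/d_j$, and let $e$ be a denominator of $m$. Then $u'=a^\vee(t^{-m})\,u\,a^\vee(t^m)$ lies in $U_a(k[[t^{1/e}]])$, and its reduction $u_0\in U_a(k)$ is nontrivial. Thus $\iota(u')=x_a(t^{-2m}v)$ reduces to $\iota(u_0)\ne1$, which proves (4).
\end{proof}

Call an extension $k_1/k$ {\it admissible} if it is separable and $k_1$ is separably closed. Everything above applies to $G_{k_1}$, with the field $lk_1=l\otimes_kk_1$ and the same pinning. We write $V_a(k_1)$ and $K_a(k_1)$ for the resulting sets. By density, $x_a^{-1}\circ\iota$ maps $U_a$ into $\R_{K_a/k}\G_a$. Therefore
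\begin{equation}\label{eq:adm}
V_a(k_1)\subseteq K_ak_1\subseteq K_a(k_1).
\end{equation}

In characteristic $2$ we must exclude the non-standard pseudo-reductive groups. We construct torsors under them from quadratic forms with values taken modulo an additive subgroup, in the spirit of Tits's pseudo-quadratic forms.

\begin{lem}\label{lem:two}
Suppose that $p=2$ and $\D(\bar G)=\Sp_{2n}$ with $n\in\{1,2\}$. Let $b$ be a long root and $a$ a short root, where $a=b$ if $n=1$. If $n=2$, assume that $V_b=K_b$ and that some $s\in k$ is not a square in $K_a$. Then $V_b=K_a$.
\end{lem}
\begin{proof}
Write $K=K_a$ and $V=V_b$, and let $K^2$ be the field of squares in $K$. By Lemma~\ref{lem:roots}, $V$ is a $K^2$-subspace of $K$ containing $1$. Put $L=k((t))$. Then $L_s$ is admissible, and $\Omega=KL_s$ is a separable closure of $K((t))$, with Galois group $\Gal(L_s/L)$.

Let $\varphi_0=\sum_{j=1}^nX_jY_j$. Its polar form is the standard symplectic form. The group $\PGSp_{2n}(\Omega)$ acts on the quadratic forms with this polar form by $\gamma\cdot\varphi=\nu(\gamma)\,\varphi\circ\gamma^{-1}$, where $\nu$ is the multiplier.

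{\bf Claim}: Let $\eta\in\Sp_{2n}(\Omega)$. Suppose that $\varphi=\eta\cdot\varphi_0$ is defined over $K((t))$, and that $\eta^{-1}\sigma(\eta)\in G(L_s)$ for all $\sigma\in\Gal(L_s/L)$. Then there is a nonzero $z\in K((t))^{2n}$ such that $\varphi(z)$ is zero or has leading coefficient in $V$.

{\it Proof of Claim}: Put $V'=V_b(L_s)$. By \eqref{eq:adm} and Lemma~\ref{lem:roots}, it is an $\Omega^2$-subspace of $\Omega$. The ring $F=\{\mu\in\Omega\mid\mu V'\subseteq V'\}$ contains $\Omega^2$, so it is a field. Let
\[
\Sigma=\Bigl\{\varphi_0+\sum_j(\alpha_jX_j^2+\beta_jY_j^2)\Bigm|\alpha_j,\beta_j\in V'\Bigr\}.
\]
Let $\Gamma\subseteq\PGSp_{2n}(\Omega)$ be the group of elements which preserve $\Sigma$ and have multiplier in $F^\times$. The last condition makes sense because $F\supseteq\Omega^2$. We check on generators that the image of $G(L_s)$ in the adjoint group $\PGSp_{2n}$ of $\bar G$ lies in $\Gamma$.
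\begin{itemize}
\item A long root element with parameter $v\in V'$ replaces one $\beta_j$ by $\beta_j+v+\alpha_jv^2$, or does the same with $\alpha_j$ and $\beta_j$ interchanged.
\item A short root element has parameter in $\Omega$ and fixes $\varphi_0$. It acts $\Omega^2$-linearly on the coefficients $(\alpha_j,\beta_j)$.
\item On an element of $Z(L_s)$ each root $c$ takes a value in $\Omega^\times$, because $1\in V_c(L_s)\subseteq\Omega$. The long roots take values in $F^\times$. So the image is represented by a similitude $(X_j,Y_j)\mapsto(\tau_jX_j,\mu\tau_j^{-1}Y_j)$ over $\Omega$ with $\tau_j^2/\mu\in F^\times$. Then $\mu\in F^\times$, and each $\alpha_j$ and $\beta_j$ is multiplied by an element of $F^\times$.
\end{itemize}

Since $G$ is special, there is $g\in G(L_s)$ with $\eta^{-1}\sigma(\eta)=g^{-1}\sigma(g)$ for all $\sigma$. The image of $\eta g^{-1}$ in $\PGSp_{2n}(\Omega)$ is Galois invariant. By Hilbert's Theorem 90 it lifts to an element of $\GSp_{2n}(K((t)))$, whose multiplier $\mu$ lies in $F^\times$. Write this element as $\gamma d_\mu$, where $\gamma\in\Sp_{2n}(K((t)))$ and $d_\mu\colon(X_j,Y_j)\mapsto(\mu X_j,Y_j)$. As $d_\mu$ and $g$ preserve $\Sigma$,
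\[
\varphi\circ\gamma=\gamma^{-1}\cdot\varphi=d_\mu g\cdot\varphi_0\in\Sigma.
\]
If $z$ is the image under $\gamma$ of the first basis vector, then $\varphi(z)\in V'\cap K((t))$. So $x_b(\varphi(z))=\iota(u)$ for some $u\in U_b(L_s)$. Since $\iota$ is injective on $L_s$-points, $u$ is Galois invariant. The claim now follows from Lemma~\ref{lem:roots}(4).

Suppose that there is an element $\theta\in K\setminus V$. Consider the binary form
\[
\varphi_1=\theta t^{-1}X^2+XY+\theta Y^2.
\]
It is hyperbolic over $\Omega$, so $\varphi_1=\eta_1\cdot(XY)$ for some $\eta_1\in\SL_2(\Omega)$. Each $\eta_1^{-1}\sigma(\eta_1)$ is an isometry of $XY$. It therefore has the form $\diag(\tau,\tau^{-1})w^\epsilon$, where $\tau\in\Omega^\times$, $\epsilon\in\{0,1\}$ and $w$ interchanges $X$ and $Y$.

If $n=1$, we take $\eta=\eta_1$ and $\varphi=\varphi_1$. Then $\eta^{-1}\sigma(\eta)=a^\vee(\tau)w_a(1)^\epsilon$ lies in $G(L_s)$ by \eqref{eq:adm}.

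If $n=2$, we put $d=\diag(s,1)$ and take $\eta=(\eta_1,d\eta_1d^{-1})$ in $\SL_2\times\SL_2\subset\Sp_4$. Then
\[
\varphi=\theta t^{-1}(X_1^2+s^{-1}X_2^2)+(X_1Y_1+X_2Y_2)+\theta(Y_1^2+sY_2^2),
\]
and
\[
\eta^{-1}\sigma(\eta)=(e_1+e_2)^\vee(\tau)\,\bigl(w_{2e_1}(1)\,w_{2e_2}(s)\bigr)^\epsilon.
\]
This lies in $G(L_s)$, because $e_1+e_2$ is short and $s\in k\subseteq K_b=V$.

In either case, evaluate $\varphi$ at a nonzero vector over $K((t))$. Put $m=\min_j\ord_tX_j$ and $m'=\min_j\ord_tY_j$. The first and last of the three terms of $\varphi$ have orders exactly $2m-1$ and $2m'$; for $n=2$ this uses $s\notin K^2$. These orders are different, and the middle term has order at least $m+m'>\min(2m-1,2m')$. So the value is nonzero. Its leading coefficient is $\theta$ times a nonzero element of $K^2$ if $n=1$, and $\theta$ times a nonzero element of $K^2(s)\subseteq K_b=V$ if $n=2$. Such a coefficient is not in $V$, contrary to the claim.
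\end{proof}

\begin{prop}\label{prop:sepclosed}
We have $G\simeq\D(G)\rtimes C$, where $C$ is a direct factor of $Z$. In particular, $C$ is special and pseudo-reductive. Moreover, $\D(G)$ is a direct product of normal subgroups of $G$ of the form $\R_{K_i/k}G_i$, where $K_i/k$ is a finite field extension and $G_i$ is $\SL_{n_i}$ or $\Sp_{2n_i}$.
\end{prop}
\begin{proof}
The centralizer in $G$ of a subtorus of $T$ is special and pseudo-reductive. Its reductive quotient over $l$ is the corresponding centralizer in $\bar G$, and for each of its roots $a$ it has the same $V_a$ and $K_a$ as $G$.

We first show that $V_a=K_a$ for every root $a$. If $p\ne2$, then $K_a$ is generated by squares as an additive group, and Lemma~\ref{lem:roots}(2) applies. If $p=2$, we apply Lemma~\ref{lem:two} to $M_a$.

The same equality holds over every admissible $k_1$. By \eqref{eq:adm}, $K_a(k_1)=K_ak_1$, and $U_a\to\R_{K_a/k}\G_a$ is bijective on $k_1$-points. Take for $k_1$ a separable closure of the function field of the target. We see that this homomorphism has a section over a nonempty \'etale scheme over the target, so it is smooth and surjective. Its kernel is smooth with a single $k$-point. Hence
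\begin{equation}\label{eq:rootgroup}
U_a\simeq\R_{K_a/k}\G_a.
\end{equation}
By \eqref{eq:lie}, $\iota$ is now injective on Lie algebras as well as on $k$-points. So it is a closed immersion.

Next, $K_a$ is constant on each irreducible component of the root system. For type A this is Lemma~\ref{lem:roots}(2). Let $a$ be short and $b$ long in type ${\rm C}_n$, $n\geq2$. If $p\ne2$, Lemma~\ref{lem:roots}(3) gives $K_a\subseteq V_b=K_b\subseteq K_a$. If $p=2$, we may replace $k$ by a separable closure of the rational function field $k(s)$, since $K_a$ and $K_b$ commute with admissible extensions. Then $s$ is not a square in $K_a$. We apply Lemma~\ref{lem:two} to the centralizer of a subtorus whose root system is of type ${\rm C}_2$, and get $K_a=K_b$.

Write $\D(\bar G)=\prod(G_i)_l$, with $G_i=\SL_{n_i}$ or $\Sp_{2n_i}$, and let $K_i$ be the field attached to the $i$-th component. By \eqref{eq:rootgroup}, the groups $U_a$ generate $D=\prod\R_{K_i/k}G_i$. Each factor is perfect and normalized by $Z$, and $G=DZ$. So the factors are normal, and $D=\D(G)$. Also
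\[
Z\cap D=\prod_{a\text{ simple}}a^\vee(\R_{K_a/k}\G_m).
\]

Put $C=G/D=Z/(Z\cap D)$. For a simple root $a$, the projection $Z\cap D\to\R_{K_a/k}\G_m$ corresponds to a character $\omega_a$ of $(Z\cap D)_{K_a}$. Pushing out $Z_{K_a}$ along $\omega_a$ gives a commutative extension $\tilde C$ of $C_{K_a}$ by $\G_m$. By Lemma~\ref{lem:ext}, the map $G_{K_a}\to C_{K_a}$ lifts to a homomorphism $G_{K_a}\to\tilde C$. The lift kills the derived group, so it splits $\tilde C$. This means that $\omega_a$ extends to $Z_{K_a}$. Thus each projection $Z\cap D\to\R_{K_a/k}\G_m$ extends to $Z$. Hence $Z\simeq(Z\cap D)\times C$ and $G\simeq D\rtimes C$.
\end{proof}

\subsection{Pseudo-reductive groups over an arbitrary field}
From now on $k$ is arbitrary.

\begin{prop}\label{prop:descent}
Every special pseudo-reductive $k$-group $G$ is isomorphic to a group $H\times_hC$ as in the introduction.
\end{prop}
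\begin{proof}
Put $D=\D(G)$ and $C=G/D$. By Propositions~\ref{prop:sepclosed} and~\ref{prop:invertible}, $C$ is invertible. By Proposition~\ref{prop:sepclosed}, (P4) and Galois descent, $D=\prod\R_{K_i/k}G_i$. Here each $K_i/k$ is a finite field extension, and $G_i$ is an absolutely simple and simply connected $K_i$-group of type A or C.

Let $q_i\colon D_{K_i}\to G_i$ be the canonical surjection. Its kernel is normal in $G_{K_i}$. To see this, let $F$ be a factor field of $K_i\otimes_kk_s$. It has no nontrivial $k_s$-automorphism. So by (P4), each element of $G(k_s)$ acts on the normal subgroup $\R_{F/k_s}((G_i)_F)$ through an $F$-automorphism of $(G_i)_F$. Hence $(\ker q_i)_F$ is normalized by $G(k_s)$, which is dense in $G_F$.

We obtain an exact sequence of smooth connected $K_i$-groups
\[
1\to G_i\to\tilde G_i=G_{K_i}/\ker q_i\to C_{K_i}\to1,
\]
and conjugation gives a homomorphism $\tilde G_i\to G_i^{\rm ad}$.

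Let $L$ be a field containing $K_i$. The multiplication $K_i\otimes_kL\to L$ is the projection onto a local factor followed by the residue map. So $(q_i)_L$ is the projection onto a direct factor followed by a surjection with unipotent kernel. By Lemma~\ref{lem:surj}, $H^1(L,D)\to H^1(L,G_i)$ is onto. But $H^1(L,D)\to H^1(L,G_i^{\rm ad})$ factors through $H^1(L,G)=1$. Now (R2) shows that $G_i=\ker\nu_i$ for a pair $(H_i,\nu_i)$ as in the introduction.

The centre of $G_i$ is a subgroup $\mu_m$ of the group of scalars $\G_m\subset H_i$. Let $Y_i$ be the kernel of $\tilde G_i\to G_i^{\rm ad}$. It is a central extension of $C_{K_i}$ by $\mu_m$, and $\tilde G_i=(G_i\times Y_i)/\mu_m$. By Lemma~\ref{lem:ext}, the pushout of $Y_i$ along $\mu_m\subset\G_m$ splits. So this inclusion extends to a character $\chi$ of $Y_i$. The formula $(g,y)\mapsto g\chi(y)$ defines a homomorphism $\tilde G_i\to H_i$ which is the identity on $G_i$.

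By adjunction, the maps $G_{K_i}\to H_i$ give a homomorphism $G\to H$ which is the identity on $D=\ker\nu$. It induces a homomorphism $h\colon C\to\R_{K/k}\G_m$. The resulting map $G\to H\times_hC$ is a morphism of extensions of $C$ by $D$, so it is an isomorphism.
\end{proof}

\subsection{Reduced norms}\label{sec:norm}
Let $H$, $C$, $h$ be as in the introduction, and put $P=\R_{K/k}\G_m$. We write $\End(P)$ additively.

In what follows $F$ runs over the residue fields of the algebras $K\otimes_kK_i$, $1\leq i\leq r$. Each $F$ is regarded as an extension of $K_i$ through the second factor. Let $F_0$ be the separable closure of $K_i$ in $F$. Let $q_F$ be the least power of $p$ with $F^{q_F}\subseteq F_0$, where $q_F=1$ if $F=F_0$. Put $m_F=\ind(A_i\otimes_{K_i}F_0)$, and choose a separable extension $F_1/F_0$ of degree $m_F$ which splits $A_i$. We set
\[
K'_H=\prod_FF_1.
\]
This is a finite \'etale $K$-algebra which splits $\prod A_i$.

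\begin{prop}\label{prop:norm}
If $(*)$ holds, then $H\times_hC$ is special. If $H\times_hC$ is special, then $(*)$ holds with $K'=K'_H$.
\end{prop}
\begin{proof}
The group $H\times_hC$ is the kernel of the surjection $H\times C\to P$, $(x,c)\mapsto\nu(x)h(c)^{-1}$, and $H\times C$ is special. So $H\times_hC$ is special if and only if
\begin{equation}\label{eq:surj}
P(L)=\nu(H(L))\,h(C(L))\quad\text{for all fields }L\supseteq k.
\end{equation}
Over a field, a norm from a finite splitting field of a central simple algebra is a reduced norm \cite[\S2.6]{GS}. Since $\nu_i$ is smooth, a unit of the Artinian ring $K_i\otimes_kL$ is a value of $\nu_i$ as soon as its images in the residue fields are. Hence $N_{K'/K}((K'\otimes_kL)^\times)\subseteq\nu(H(L))$, and $(*)$ implies \eqref{eq:surj}.

Conversely, assume \eqref{eq:surj} and take $K'=K'_H$. Let $J\subseteq\End(P)$ be the right ideal of endomorphisms which factor through the homomorphism in $(*)$. We must show that $1\in J$.

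{\it Step 1.} By adjunction, $\End(P)=\bigoplus_i\Hom(P_{K_i},\G_m)$. This group has the basis
\[
\chi_F\colon x\mapsto N_{F_0/K_i}(x_F^{q_F}),
\]
where $x_F$ is the image of $x$ in $F$. Indeed, $P_{K_i}$ is an extension of $\prod\R_{F/K_i}\G_m$ by a unipotent group. Over a separable closure $K_{i,s}$, the group $\R_{F/K_i}\G_m$ is a product of conjugate groups $\R_{F'/K_{i,s}}\G_m$, and the characters of each of these are the powers of $x\mapsto x^{q_F}$. Taking Galois invariants gives the assertion. Since $m_F\chi_F$ is the map $x\mapsto N_{F_1/K_i}(x_F^{q_F})$, we have $m_F\chi_F\in J$.

{\it Step 2.} The group $P$ is open in the affine space $W=\R_{K/k}\A^1$. Let $O$ be the semilocal ring of $W$ at the generic points of $W\setminus P$. For every invertible group $B$, we have
\[
B(k(P))=\Hom(P,B)\times B(O).
\]
It is enough to check this for $B=\R_{E/k}\G_m$ with $E$ a field. It then holds because $E[W]$ is factorial and, by Rosenlicht's lemma, the irreducible equations of the components of $W_E\setminus P_E$, normalized at $1$, form a basis of $\Hom(P_E,\G_m)$. We write $f\mapsto f^\flat$ for the projection onto $\Hom(P,B)$. It is functorial in $B$.

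By \eqref{eq:surj}, the generic point of $P$ equals $\nu(x)h(c)$ for some $x\in H(k(P))$ and $c\in C(k(P))$. Put $\psi=\nu(x)^\flat=\sum n_F\chi_F$. Then
\[
1-\psi=h\circ c^\flat\in J.
\]

{\it Step 3.} Fix $F$, a residue field of $K\otimes_kK_i$. The natural map $K\otimes_kF\to F$ is a linear form $\ell$ on $W_F$, and the hyperplane $\ell=0$ is a component of $W_F\setminus P_F$. Along it, $\chi_F$ has order $q_F$ and the other basis characters of $P_{K_i}$ have order $0$. So $\nu_i(x_i)$ has order $q_Fn_F$.

The completion of $F(W)$ along this hyperplane is $\kappa((\ell))$, where $\kappa/F$ is purely transcendental. If $A'$ is a central division algebra over $\kappa$, then $A'((\ell))$ is a division algebra, and its nonzero elements are the products of a power of $\ell$ and a unit of $A'[[\ell]]$. So the orders of its reduced norms are multiples of $\deg A'$. Matrix algebras over $A'((\ell))$ have the same reduced norms. It follows that $\ind(A_i\otimes_{K_i}F)$ divides $q_Fn_F$; in the symplectic case this is trivially true. Therefore $m_F$ divides $[F:F_0]\,q_Fn_F$.

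Write $\psi=\psi_1+\psi_2$, where $\psi_1$ collects the terms with $F=F_0$. By Step 1, $\psi_1\in J$, so $1-\psi_2\in J$. If $p=0$, then $\psi_2=0$ and we are done. If $p>0$, then $p^N\psi_2\in J$ for some $N$.

{\it Step 4.} Let $T$ be the maximal torus of $P$. Its image in $\R_{F/k}\G_m$ lies in $\R_{F_0/k}\G_m$, so $\chi_F|_T$ is divisible by $q_F$ in $\End(T)$. Hence $\psi_2|_T=p\tau$ with $\tau\in\End(T)$. Choose $e$ such that the $p^e$-th power map $[p^e]$ sends $P$ into $T$, and put $\tau'=\tau^{N+e}\circ[p^e]\in\End(P)$. The endomorphisms $\psi_2^{N+e}$ and $p^N\tau'$ agree on $T$. They are equal, because $P/T$ is unipotent and $P$ is pseudo-reductive. So $\psi_2^{N+e+1}=(p^N\psi_2)\tau'\in J$, and
\[
1=(1-\psi_2)(1+\psi_2+\dots+\psi_2^{N+e})+\psi_2^{N+e+1}\in J.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
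Let $G$ be special. Then $G$ is smooth, connected and affine, and $U=\Ru(G)$ is split by Proposition~\ref{prop:radical}. The pseudo-reductive group $G/U$ is special by Lemma~\ref{lem:surj}. It has the form $H\times_hC$ by Proposition~\ref{prop:descent}, and $(*)$ holds by Proposition~\ref{prop:norm}.

Conversely, if $(*)$ holds, then $H\times_hC$ is special by Proposition~\ref{prop:norm}. So is any extension of it by a split unipotent group.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (1) is Proposition~\ref{prop:radical}. Part (2) follows from the theorem, since $H\times_hC$ is solvable only when $r=0$. The groups listed in (3) are iterated extensions of special groups, so they are special. For the converse, by Propositions~\ref{prop:radical}, \ref{prop:invertible} and~\ref{prop:sepclosed}, it remains to show that an invertible group $C$ over $k=k_s$ is quasi-trivial. We may assume $p>0$.

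Write $C=\varepsilon P$, where $P=\prod_{j=1}^m\R_{E_j/k}\G_m$, the $E_j$ are fields, and $\varepsilon$ is an idempotent of $\Lambda=\End(P)$. Restriction to the maximal torus embeds $\Lambda$ in $M_m(\Z)$. The image contains the diagonal matrices, and contains $qM_m(\Z)$ for some power $q>1$ of $p$. In the finite ring $\bar\Lambda=\Lambda/qM_m(\Z)$, each diagonal matrix unit $e_j$ has local corner ring $e_j\bar\Lambda e_j=\Z/q$. By the Krull--Schmidt theorem, $\varepsilon\equiv u\varepsilon'u^{-1}\pmod q$ for some $u\in\bar\Lambda^\times$ and some diagonal idempotent $\varepsilon'$.

The idempotents $\varepsilon$ and $\varepsilon'$ have the same rank, so $\varepsilon=g\varepsilon'g^{-1}$ with $g\in\GL_m(\Z)$. The matrix $g^{-1}u$ over $\Z/q$ commutes with $\varepsilon'$, so it is block diagonal. After multiplying $u$ on the right by an invertible diagonal matrix, we may assume that its blocks have determinant $1$. Then $g^{-1}u$ lifts to a block diagonal matrix $g'\in\SL_m(\Z)$. Since $gg'\equiv u\pmod q$, the matrix $gg'$ lies in $\Lambda^\times$, and it conjugates $\varepsilon'$ to $\varepsilon$. Hence $C\simeq\varepsilon'P$ is quasi-trivial.
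\end{proof}

\begin{rmk}
Condition $(*)$ is sensitive to inseparability. Let $K/k$ be a nontrivial finite purely inseparable extension, let $A$ be a central simple $K$-algebra of degree at least $2$, and let
\[
G=\{x\in\R_{K/k}\GL_1(A)\mid\Nrd(x)\in\G_m\subset\R_{K/k}\G_m\}.
\]
Here $C=\G_m$ and $\End(P)=\Z$. The ideal $J$ is generated by $\ind A$ and the least power $q$ of $p$ with $K^q\subseteq k$. So $G$ is special if and only if $\ind A$ is prime to $p$.
\end{rmk}

\end{document}
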